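\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\mathcal{M}_F(\mathbb{R})}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ve}{\varepsilon}
\newcommand{\XN}{X^{(N)}}
\newcommand{\uN}{u^{(N)}}
\newcommand{\ZN}{Z^{(N)}}

\begin{document}
\title{A short proof of the scaling limit of critical branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakashima proved that critical branching random walks on $\Z$ in a weak time-space random environment converge, after rescaling, to the solution of the martingale problem for $\partial_tu=\frac12\Delta u+\sqrt{\gamma u+2\beta^2u^2}\,\dot W$. We give a short proof of this theorem. One recursion for the second moments of the Fourier transform yields tightness, the density and the identification of the limit. Uniqueness follows by duality with the case $\gamma=0$ of the same problem. The duality is averaged over translations, so it needs no regularity estimates and applies to every finite initial measure.
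\end{abstract}

\vspace{1em}
{\bf Key words:} Branching random walks, Random environment, Super-Brownian motion, Martingale problem, Duality

\vspace{1em}
Throughout, $\MF$ is the space of finite measures on $\R$ with the weak topology. We write $\nu(\phi)=\int\phi\,d\nu$ and $\hat\nu(k)=\int e^{ikx}\nu(dx)$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. A sequence of c\`adl\`ag processes is \emph{$C$-tight} if it is tight in the Skorohod space and all its limit points are continuous.

\section{Introduction}

Critical branching random walks rescale to the super-Brownian motion of Dawson and Watanabe \cite{Daw,Wat}. On the line this process has a density, which solves $\partial_tu=\frac12\Delta u+\sqrt{\gamma u}\,\dot W$ for a time-space white noise $\dot W$ \cite{KS,Rei}. Mytnik \cite{Myt} let the offspring law depend on a random environment with continuous spatial covariance, and obtained an additional quadratic term in the martingale problem. Nakashima \cite{Nak0,Nak} treated the model of \cite{BGK}, where the environment is independent from site to site. The limit is then described by
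\begin{equation}\label{spde}
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma u+2\beta^2u^2}\,\dot W .
\end{equation}

The proof in \cite{Nak} has three substantial parts. Fourth moments of the occupation numbers are bounded through a many-particle formula and the collision times of random walks. The density and the limit of the quadratic term are then obtained by two further arguments. Finally, uniqueness uses a nonlinear dual equation, whose solution and regularity estimates come from a separate paper. Li, Xiong and Yang \cite{LXY} recently proved well-posedness and a particle approximation, including $L^2$ convergence of the particle densities, for noise coefficients $\sqrt{uG(x,u)}$ with bounded $G$. Their result does not cover (\ref{spde}) when $\beta>0$.

In this paper, two observations replace these three parts.
\begin{enumerate}[i)]
\item The second moment of each Fourier mode of the particle system satisfies a one-step recursion. Summing it shows that frequencies above $K$ contribute $O(1/K)$ to the expected squared time-space $L^2$ norm of the density. Frequencies below $K$ are controlled by the total mass. No higher moment of the occupation numbers is needed.
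\item Completing the square in (\ref{spde}) makes it dual to the same equation with $\gamma=0$, and the existence half of the theorem already provides a solution of that equation. If the duality is integrated over all translations of the dual process, its error factorizes into $L^1$ and $L^2$ norms. These are finite by the definition of the martingale problem.
\end{enumerate}

The scheme of tightness, identification and duality is the classical one \cite{Per}, also followed in \cite{Nak}, and the use of Plancherel's theorem to produce densities is standard. The choice of dual process is not new either. Avneri and Mytnik \cite{AM} proved uniqueness for the completely positively correlated symbiotic branching model, among continuous function-valued solutions, by a duality with the parabolic Anderson model. Formally, (\ref{spde}) is that model for the pair $(u,u+\gamma/(2\beta^2))$. Smoothing a duality relation is a device of \cite{Myt2,MT,Nak}, and the integration in time in Lemma \ref{dual} is that of \cite[Lemma 4.4.10]{EK}. What we contribute is the reduction to the recursion in i), and the averaging over translations in ii).

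Besides textbook stochastic calculus, we quote only two general limit theorems, stated in Section \ref{tight}. For the degenerate case $\beta=0$ we also quote the uniqueness of ordinary super-Brownian motion.

\section{Branching random walks in random environment}

For each $N$, let $q^{(N)}_{n,x}$, $n\geq0$, $x\in\Z$, be i.i.d.\ random probability measures on $\{0,1,2,\dots\}$. We put $m^{(N,p)}_{n,x}=\sum_jj^pq^{(N)}_{n,x}(j)$. Given this environment, the particles evolve as follows.
\begin{enumerate}[i)]
\item At time $0$ there is a deterministic finite configuration on $2\Z$.
\item A particle at $x$ at time $n$ jumps to $x+1$ or $x-1$ with equal probability, and is replaced there by $j$ children with probability $q^{(N)}_{n,x}(j)$. All these choices are independent.
\end{enumerate}
Let $B_{n,x}$ be the number of particles at $x$ at time $n$, and set
\[
\XN_t=\frac1N\sum_{x\in\Z}B_{\lfloor Nt\rfloor,x}\,\delta_{x/\sqrt N}.
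\]
The following hypothesis is that of \cite{Nak}, except that we also allow $\gamma=0$.

\vspace{.5em}
{\bf Assumption A.} There are $\gamma,\beta\geq0$ such that, with $m^{(p)}=m^{(N,p)}_{0,0}$,
\begin{gather*}
E[m^{(1)}]=1,\qquad \lim_{N\to\infty}E[m^{(2)}]=1+\gamma,\qquad \sup_NE[m^{(4)}]<\infty,\\
\lim_{N\to\infty}N^{1/2}E[(m^{(1)}-1)^2]=\beta^2,\qquad \sup_NN^{1/2}E[(m^{(1)}-1)^4]<\infty.
\end{gather*}

{\bf Example.} Let $b=\beta N^{-1/4}$, with $N\geq\beta^4$. Let $q^{(N)}_{n,x}$ be $(1-b)\delta_1+b\delta_0$ or $(1-b)\delta_1+b\delta_2$, each with probability $\frac12$. Then $m^{(1)}=1\pm b$ and $E[m^{(2)}]=1+b$, so Assumption A holds with $\gamma=0$. This example will supply the dual process.

\vspace{.5em}
The test functions are those in the domain of $\Delta$ in $C_b(\R)$. This domain is $C_b^2(\R)$, the space of bounded functions with two bounded continuous derivatives. A \emph{solution of $\MP(\gamma,\beta)$} is a continuous $\MF$-valued process $X$, with $X_t(dx)=u_t(x)dx$ for $P\otimes dt$-almost every $(\omega,t)$, such that
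\begin{equation}\label{mp}
\begin{cases}
\text{for all }\phi\in C_b^2(\R),\\[.3em]
\displaystyle\qquad Z_t(\phi)=X_t(\phi)-X_0(\phi)-\frac12\int_0^tX_s(\phi'')ds\\[.7em]
\text{is a continuous square-integrable $\F^X_t$-martingale with}\\[.3em]
\displaystyle\qquad\langle Z(\phi)\rangle_t=\int_0^t\int_\R\phi(x)^2\big(\gamma u_s(x)+2\beta^2u_s(x)^2\big)dxds.
\end{cases}
\end{equation}

\begin{thm}\label{main}
Let Assumption A hold and let $\XN_0\to X_0$ in $\MF$. Then $\XN$ converges in law in $D([0,\infty),\MF)$ to a continuous process $X$. For every $t>0$, the measure $X_t$ is almost surely absolutely continuous, and $X$ solves $\MP(\gamma,\beta)$. Moreover, for every $X_0\in\MF$, all solutions of $\MP(\gamma,\beta)$ started from $X_0$ have the same law.
\end{thm}

{\bf Remark.} This contains Theorem 2.1 of the arXiv version of \cite{Nak}, where uniqueness is stated for $X_0$ with a rapidly decreasing continuous density. Our comparisons refer to that version. The journal version also characterizes the limit as the unique solution of the martingale problem, and our claim concerns the proof rather than the statement.

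\section{Proof of Theorem \ref{main}}

We establish in turn that
\begin{enumerate}[i)]
\item $\{\XN\}$ is $C$-tight;
\item every limit point has a density at each fixed $t>0$ and solves $\MP(\gamma,\beta)$;
\item the law of a solution is determined by $X_0$.
\end{enumerate}
Together these give the theorem. Steps i) and ii) do not use step iii).

Fix an arbitrary $T>0$. Constants $C$ may depend on $T$, on the environment laws and on $\sup_N\XN_0(1)$. In Sections \ref{tight} and \ref{ident} they may also depend on the test function. They never depend on $N$, which we often omit from the notation.

Put $\underline t=\lfloor Nt\rfloor/N$ and $\F_n=\sigma(\XN_t:t\leq n/N)$, and let
\[
P_N\phi(y)=\tfrac12\big(\phi(y+N^{-1/2})+\phi(y-N^{-1/2})\big),\qquad A_N=N(P_N-I).
\]
The environment at time $n$ is independent of $\F_n$, and $E[m^{(1)}]=1$. Hence, for bounded $\phi$, the variables
\[
D_n(\phi)=\XN_{(n+1)/N}(\phi)-\XN_{n/N}(P_N\phi)
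\]
satisfy $E[D_n(\phi)|\F_n]=0$, and
\begin{equation}\label{dec}
\ZN_t(\phi):=\sum_{n<N\underline t}D_n(\phi)=\XN_t(\phi)-\XN_0(\phi)-\int_0^{\underline t}\XN_s(A_N\phi)ds
\end{equation}
is a martingale. In particular $\XN(1)$ is a nonnegative martingale, so
\begin{equation}\label{mass}
S:=1+\sup_{t\leq T}\XN_t(1)\quad\text{satisfies}\quad P(S>R)\leq C/R\quad\text{for all }R>0.
\end{equation}

Let $\rho_N$ be the uniform probability density on $[-N^{-1/2},N^{-1/2})$, and let $\uN_t=\rho_N*\XN_t$. All occupied sites have the same parity. Therefore $\uN_{n/N}$ equals $B_{n,x}/(2\sqrt N)$ on the disjoint cells $N^{-1/2}[x-1,x+1)$, $x\in n+2\Z$, and
\begin{equation}\label{cell}
\|\uN_{n/N}\|_2^2=\frac1{2N^{3/2}}\sum_xB_{n,x}^2,\qquad
\hat u^{(N)}_t(k)=\frac{\sin\theta}{\theta}\hat X^{(N)}_t(k),\quad\theta=\frac k{\sqrt N}.
\end{equation}
All estimates are expressed through
\[
Q_t=1+\XN_t(1)+\|\uN_t\|_2^2 .
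\]
The next two lemmas are proved in Section \ref{facts}.

\begin{lem}\label{step}
For bounded Borel $\phi:\R\to\R$ and $t=n/N$,
\begin{equation}\label{mom}
E[D_n(\phi)^2|\F_n]\leq C\|\phi\|_\infty^2\frac{Q_t}N,\qquad
E[D_n(\phi)^4|\F_n]\leq C\|\phi\|_\infty^4\frac{Q_t^2}{N^{3/2}}.
\end{equation}
If $\phi\in C_b^2(\R)$, there are constants $\ve_N=\ve_N(\phi)\to0$ such that
\begin{equation}\label{var}
\Big|NE[D_n(\phi)^2|\F_n]-\gamma\XN_t(\phi^2)-2\beta^2\|\phi\,\uN_t\|_2^2\Big|\leq\ve_NQ_t .
\end{equation}
\end{lem}

\begin{lem}\label{fourier}
For $0<t\leq T$ and $k\neq0$,
\[
E[Q_t]\leq\frac C{\sqrt t},\qquad\int_0^TE\big[|\hat u^{(N)}_s(k)|^2\big]ds\leq\frac C{k^2}.
\]
\end{lem}

For $K\geq1$ let $H^K_t=\int_{|k|>K}|\hat u^{(N)}_t(k)|^2dk$. Since $|\hat u^{(N)}_t|\leq\XN_t(1)$, Plancherel's theorem and Lemma \ref{fourier} give
\begin{equation}\label{split}
Q_t\leq K\big(1+\XN_t(1)\big)^2+H^K_t,\qquad E\int_0^TH^K_tdt\leq\frac CK .
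\end{equation}

\subsection{Tightness}\label{tight}

We use two general results. As usual, $\langle Z\rangle$ is the predictable bracket and $[Z]$ is the quadratic variation.

\begin{thm}[{\cite[Theorem II.4.1]{Per}}]\label{jak}
A sequence of c\`adl\`ag $\MF$-valued processes $X^N$ is $C$-tight if $\{X^N(\phi)\}$ is $C$-tight for every $\phi\in C_b^2(\R)$ and, for all $T,\ve>0$,
\[
\lim_{R\to\infty}\sup_NP\Big(\sup_{t\leq T}X^N_t([-R,R]^c)>\ve\Big)=0.
\]
\end{thm}

\begin{thm}[{\cite[VI.4.13, VI.6.26 and VI.6.30]{JS}}]\label{js}
Let $Z^N$ be martingales with $Z^N_0=0$ and $\sup_NE[(Z^N_t)^2]<\infty$ for all $t$.
\begin{enumerate}[(a)]
\item If $\{\langle Z^N\rangle\}$ is $C$-tight, then $\{Z^N\}$ is tight.
\item If $Z^N\Rightarrow Z$, then $(Z^N,[Z^N])\Rightarrow(Z,[Z])$.
\end{enumerate}
\end{thm}

Fix $\phi\in C_b^2(\R)$ and write $\ZN=\ZN(\phi)$, $D_n=D_n(\phi)$. By (\ref{mom}) and Lemma \ref{fourier},
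\begin{equation}\label{L2}
E[(\ZN_T)^2]\leq C\int_0^TE[Q_t]dt\leq C .
\end{equation}

\begin{lem}\label{brackets}
The sequence $\{\langle\ZN\rangle\}$ is $C$-tight, and $\sup_{t\leq T}|[\ZN]_t-\langle\ZN\rangle_t|\to0$ in probability.
\end{lem}

\begin{proof}
For $s\leq t\leq T$, (\ref{mom}) and (\ref{split}) give
\[
\langle\ZN\rangle_t-\langle\ZN\rangle_s\leq CKS^2\Big(t-s+\frac1N\Big)+C\int_0^TH^K_rdr .
\]
The last term is small in probability for large $K$, uniformly in $N$. With (\ref{mass}), this controls the modulus of continuity and proves $C$-tightness.

Next, $[\ZN]_t-\langle\ZN\rangle_t=\sum_{n<N\underline t}\xi_n$, where $\xi_n=D_n^2-E[D_n^2|\F_n]$. Fix $R\geq1$. Put $L=N^{1/8}$ and $K=L/(2R^2)$, with $N$ so large that $K\geq1$. We sort the steps $n<N\underline T$ into three classes, according to $\F_n$-measurable conditions.
\begin{itemize}
\item The steps with $Q_{n/N}\leq L$ contribute a martingale. By (\ref{mom}) its second moment is at most $CNL^2N^{-3/2}=CN^{-1/4}$, so it tends to $0$ uniformly in probability, by Doob's inequality.
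\item Suppose $Q_{n/N}>L$ and $1+\XN_{n/N}(1)\leq R$. Then (\ref{split}) gives $Q_{n/N}\leq L/2+H^K_{n/N}$, hence $Q_{n/N}\leq2H^K_{n/N}$. Since $E[|\xi_n|\,|\F_n]\leq CQ_{n/N}/N$, the sum of $|\xi_n|$ over these steps has expectation at most $C/K$, which tends to $0$.
\item Any other step forces $S>R$, which has probability at most $C/R$.
\end{itemize}
Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

By Theorem \ref{js}(a), $\{\ZN\}$ is tight. The squared jumps of $\ZN$ are the jumps of $[\ZN]$, which is $C$-tight by Lemma \ref{brackets}. So $\{\ZN\}$ is $C$-tight. Since $\|A_N\phi\|_\infty\leq\frac12\|\phi''\|_\infty$, the integral in (\ref{dec}) changes by at most $CS(t-s+1/N)$ between times $s$ and $t$. It is therefore $C$-tight, and so is $\{\XN(\phi)\}$.

For the other condition of Theorem \ref{jak}, take a smooth $\chi:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$. Put $\chi_R=\chi(\cdot/R)$, so that $|A_N\chi_R|\leq cR^{-2}$ with $c=\frac12\|\chi''\|_\infty$. By (\ref{dec}),
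\[
\XN_{n/N}(\chi_R)+cR^{-2}\Big(T-\frac nN\Big)\XN_{n/N}(1),\qquad0\leq n\leq NT,
\]
is a nonnegative supermartingale. The maximal inequality gives
\[
P\Big(\sup_{t\leq T}\XN_t([-R,R]^c)>\ve\Big)\leq\frac1\ve\Big(\XN_0(\chi_R)+cTR^{-2}\XN_0(1)\Big).
\]
This tends to $0$ as $R\to\infty$, uniformly in $N$, because $\XN_0$ converges weakly. Hence $\{\XN\}$ is $C$-tight.

\subsection{Identification of the limit points}\label{ident}

Let $X$ be a limit point. By Skorohod's representation we may assume that $\XN\to X$ almost surely along a subsequence. All processes introduced above are functions of the path of $\XN$, so our estimates remain valid. Since $X$ is continuous, the convergence is locally uniform in time.

\vspace{.5em}
\emph{The density.} Almost surely, $\hat u^{(N)}_t(k)\to\hat X_t(k)$ pointwise and boundedly on $[0,T]\times\R$. Fatou's lemma, Lemma \ref{fourier} and (\ref{split}) give
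\[
E\int_\R|\hat X_t(k)|^2dk\leq\frac C{\sqrt t}\quad(0<t\leq T),\qquad E\int_0^T\int_{|k|>K}|\hat X_t(k)|^2dkdt\leq\frac CK .
\]
By the first bound, for each $t>0$ the measure $X_t$ almost surely has a density $u_t\in L^2(\R)$. A jointly measurable version is $u_t(x)=\liminf_j\rho_j*X_t(x)$. Now use bounded convergence for $|k|\leq K$, and the second bound together with (\ref{split}) for $|k|>K$. Plancherel's theorem yields
\begin{equation}\label{strong}
\int_0^T\|\uN_t-u_t\|_2^2\,dt\to0\quad\text{in probability.}
\end{equation}

\emph{The martingale.} Let $\phi\in C_b^2(\R)$. Then $A_N\phi\to\frac12\phi''$ boundedly and locally uniformly. So $\ZN$ converges, almost surely and locally uniformly, to the continuous process $Z=Z(\phi)$ of (\ref{mp}). Let $G$ be a bounded continuous function of finitely many values of the path up to time $s\leq t$. By (\ref{L2}) we may pass to the limit in $E[G(\XN)(\ZN_t-\ZN_s)]=0$. Thus $Z$ is an $\F^X_t$-martingale, and it is square-integrable by Fatou's lemma.

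\vspace{.5em}
\emph{The bracket.} By (\ref{var}), Lemma \ref{fourier} and (\ref{strong}),
\[
\langle\ZN\rangle_t\to V_t:=\int_0^t\big(\gamma X_s(\phi^2)+2\beta^2\|\phi\,u_s\|_2^2\big)ds\quad\text{in probability.}
\]
By Lemma \ref{brackets}, $[\ZN]_t$ has the same limit. Theorem \ref{js}(b) now shows that $(Z,V_t)$ and $(Z,[Z]_t)$ have the same law. As $[Z]_t$ is a measurable function of $Z$, we get $V_t=[Z]_t=\langle Z\rangle_t$ almost surely. Hence $X$ solves $\MP(\gamma,\beta)$.

\subsection{Weak uniqueness}

If $\beta=0$, then (\ref{mp}) is the martingale problem of super-Brownian motion with branching rate $\gamma$. It has a unique solution in law for each finite initial measure \cite[Theorem II.5.1]{Per}. So let $\beta>0$, and put
\begin{equation}\label{square}
a=\frac\gamma{4\beta^2},\qquad g(w)=\frac\gamma2w+\beta^2w^2=\beta^2(w+a)^2-\beta^2a^2 .
\end{equation}

Let $X$ be any solution of $\MP(\gamma,\beta)$, with density $u$. Fix a nonnegative $\phi\in C_c(\R)$. Apply Sections \ref{tight} and \ref{ident} to the Example, with initial configurations approximating $\phi(x)dx$. This gives a solution $Y$ of $\MP(0,\beta)$ with $Y_0=\phi(x)dx$. We denote its density by $v$ and take $Y$ independent of $X$. The test function $1$ in (\ref{mp}) shows that, for every $T$,
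\begin{equation}\label{int}
\sup_{t\leq T}E\big[X_t(1)^2+Y_t(1)^2\big]<\infty,\qquad E\int_0^T\big(\|g(u_t)\|_1+\|v_t\|_2^2\big)dt<\infty .
\end{equation}
These are the only bounds we use.

Let $p_\ve$ be the centered Gaussian density of variance $\ve$, and write $\nu^\ve=p_\ve*\nu\in C_b^2(\R)$. Fix $\tau\geq0$ and an $\F^X_\tau$-measurable variable $G$ with values in $[0,1]$. For $z\in\R$ define
\begin{multline*}
\Phi(s,r)=G\exp\Big(-\iint p_\ve(x-y-z)X_{\tau+s}(dx)Y_r(dy)\\
-aY_r(1)-\beta^2a^2\int_0^r\|v_{r'}\|_2^2dr'\Big)
\end{multline*}
and $F_{\ve,z}(s,r)=E[\Phi(s,r)]$. Note that $0\leq\Phi\leq1$.

\begin{lem}\label{dual}
For every $T>0$,
\[
\lim_{\ve\to0}\int_\R\Big|\int_0^T\big(F_{\ve,z}(t,0)-F_{\ve,z}(0,t)\big)dt\Big|\,dz=0 .
\]
\end{lem}

\begin{proof}
Write $F=F_{\ve,z}$ and $\Lambda(s,r)=\frac12\iint p_\ve''(x-y-z)X_{\tau+s}(dx)Y_r(dy)$.

First fix $r$, condition on $Y$, and apply It\^o's formula to (\ref{mp}) for $X$ with the test function $Y_r^\ve(\cdot-z)$. This gives $F(s,r)-F(0,r)=\int_0^sf_1(s',r)ds'$, where
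\[
f_1(s,r)=E\Big[\Phi(s,r)\Big(-\Lambda(s,r)+\int_\R g\big(u_{\tau+s}(x)\big)\,Y_r^\ve(x-z)^2dx\Big)\Big].
\]
Next fix $s$, condition on $X$, and apply It\^o's formula to (\ref{mp}) for $Y$ with the test function $\psi=a+X^\ve_{\tau+s}(\cdot+z)$. The bracket and the last term in the exponent together contribute $\beta^2\int(\psi^2-a^2)v_r^2\,dy$. By (\ref{square}), $F(s,r)-F(s,0)=\int_0^rf_2(s,r')dr'$, where
\[
f_2(s,r)=E\Big[\Phi(s,r)\Big(-\Lambda(s,r)+\int_\R g\big(X^\ve_{\tau+s}(x)\big)\,v_r(x-z)^2dx\Big)\Big].
\]
In both cases the stochastic integral has a bounded integrand, and so has mean zero. Since $p_\ve$ and $p_\ve''$ are bounded, (\ref{int}) and independence show that $f_1$ and $f_2$ are integrable on $[0,T]^2$.

Integrate $f_1$ and $f_2$ over the triangle $\{s,r\geq0,\ s+r\leq T\}$. The terms $\int_0^TF(t,T-t)dt$ cancel in the difference, leaving
\[
\int_0^T\big(F(t,0)-F(0,t)\big)dt=\iint_{s+r\leq T}\big(f_1(s,r)-f_2(s,r)\big)dsdr .
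\]
The term $\Lambda$ cancels in $f_1-f_2$. We use $\Phi\leq1$ and the identity
\[
\iint|h_1(x)h_2(x-z)|\,dxdz=\|h_1\|_1\|h_2\|_1 .
\]
Abbreviating $u=u_{\tau+s}$ and $v=v_r$, we obtain for almost all $(s,r)$
\[
\int_\R|f_1-f_2|\,dz\leq E\Big[\|g(u)\|_1\,\big\|(v^\ve)^2-v^2\big\|_1+\big\|g(u)-g(u^\ve)\big\|_1\,\|v\|_2^2\Big].
\]
For almost all $(\omega,s,r)$, both $u$ and $v$ lie in $L^1\cap L^2$. Convolution with $p_\ve$ is a contraction on $L^1$ and on $L^2$, and converges strongly to the identity on both. So the expression inside the expectation tends to $0$, and it is at most $4\|g(u)\|_1\|v\|_2^2$. This bound is integrable on $\Omega\times[0,T]^2$, by (\ref{int}) and independence. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $X$ and $X'$ be solutions with the same initial measure. Suppose that $(X_{t_1},\dots,X_{t_n})$ and $(X'_{t_1},\dots,X'_{t_n})$ have the same law, where $0=t_1<\dots<t_n=\tau$. This is true for $n=1$. Take a Borel function $h$ with values in $[0,1]$. Put $G=h(X_{t_1},\dots,X_{t_n})$, and define $G'$ from $X'$ in the same way.

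We apply Lemma \ref{dual} to both solutions, with the same law for $Y$. The quantity $F_{\ve,z}(0,t)$ depends only on the laws of $(G,X_\tau)$ and of $Y$, so it is the same for both. On the other hand, $\phi^\ve\to\phi$ uniformly, so
\[
F_{\ve,z}(t,0)\to e^{-a\|\phi\|_1}E\big[Ge^{-X_{\tau+t}(\phi(\cdot-z))}\big]
\]
boundedly as $\ve\to0$. Set
\[
\delta(t,z)=E\big[Ge^{-X_{\tau+t}(\phi(\cdot-z))}\big]-E\big[G'e^{-X'_{\tau+t}(\phi(\cdot-z))}\big].
\]
Lemma \ref{dual} and Fatou's lemma give $\int_\R\big|\int_0^T\delta(t,z)dt\big|\,dz=0$ for every $T$. Since $\delta$ is bounded and continuous in $(t,z)$, it vanishes identically.

Laplace functionals with nonnegative $\phi\in C_c(\R)$ determine the law of a random measure, and $h$ is arbitrary. So $\delta(t,0)=0$ shows that $(X_{t_1},\dots,X_{t_n},X_{\tau+t})$ and its primed counterpart have the same law for all $t>0$. By induction all finite-dimensional distributions agree. Hence the continuous processes $X$ and $X'$ have the same law.
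\end{proof}

\section{Proof of the moment bounds}\label{facts}

It remains to prove Lemmas \ref{step} and \ref{fourier}.

\begin{proof}[Proof of Lemma \ref{step}]
We may assume $\|\phi\|_\infty\leq1$. We work conditionally on $\F_n$ and write
\[
B_x=B_{n,x},\qquad m_x=m^{(N,1)}_{n,x},\qquad \bar\phi_x=P_N\phi(x/\sqrt N),\qquad\sigma_N^2=E[(m^{(1)}-1)^2].
\]
Let $\zeta_{x,i}$ be the number of children of the $i$-th particle at $x$, multiplied by the value of $\phi$ at their rescaled position. Then
\[
D_n(\phi)=\frac1N\sum_x\eta_x,\qquad\eta_x=\sum_{i=1}^{B_x}(\zeta_{x,i}-\bar\phi_x),
\]
and the $\eta_x$ are independent and centered. Each $\zeta_{x,i}$ has mean $\bar\phi_x$ and second moment $E[m^{(2)}]P_N(\phi^2)(x/\sqrt N)$. Given the environment, the $\zeta_{x,i}$ at one site are i.i.d.\ with mean $m_x\bar\phi_x$. Two of them therefore have covariance $\sigma_N^2\bar\phi_x^2$. It follows that
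\begin{multline*}
NE[D_n(\phi)^2|\F_n]=\XN_t\Big(E[m^{(2)}]P_N(\phi^2)-(1+\sigma_N^2)(P_N\phi)^2\Big)\\
+N^{1/2}\sigma_N^2\sum_x\bar\phi_x^2\frac{B_x^2}{N^{3/2}} .
\end{multline*}
Here $B_x^2/N^{3/2}$ is twice the integral of $(\uN_t)^2$ over the cell of $x$. This proves the first bound in (\ref{mom}).

If $\phi\in C_b^2(\R)$, the function inside $\XN_t$ tends uniformly to $\gamma\phi^2$. Also $N^{1/2}\sigma_N^2\to\beta^2$, and $|\bar\phi_x-\phi|\leq2\|\phi'\|_\infty N^{-1/2}$ on the cell of $x$. This proves (\ref{var}).

For the fourth moment, recall that independent centered variables satisfy
\begin{equation}\label{four}
E\Big[\Big(\sum_jU_j\Big)^4\Big]\leq3\Big(\sum_jE[U_j^2]\Big)^2+\sum_jE[U_j^4].
\end{equation}
Write $\eta_x=B_x(m_x-1)\bar\phi_x+\sum_i(\zeta_{x,i}-m_x\bar\phi_x)$. Given the environment, (\ref{four}) bounds the fourth moment of the last sum by $CB_x^2m^{(N,4)}_{n,x}$. So Assumption A gives $E[\eta_x^4|\F_n]\leq C(N^{-1/2}B_x^4+B_x^2)$. Apply (\ref{four}) again, now to the $\eta_x$, and use $\sum_xB_x^4\leq(\sum_xB_x^2)^2$ and $\sum_xB_x^2\leq2N^{3/2}Q_t$:
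\[
E[D_n(\phi)^4|\F_n]\leq\frac{CQ_t^2}{N^2}+\frac C{N^4}\big(N^{5/2}Q_t^2+N^{3/2}Q_t\big)\leq\frac{CQ_t^2}{N^{3/2}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{fourier}]
Put $b_n=E[Q_{n/N}]$ and $c_n(k)=E[|\hat X^{(N)}_{n/N}(k)|^2]$. These are finite, by induction on $n$. With $\theta=k/\sqrt N$ we have
\[
\hat X^{(N)}_{(n+1)/N}(k)=\cos\theta\,\hat X^{(N)}_{n/N}(k)+D_n(e^{ik\cdot}).
\]
The two terms on the right are orthogonal. Applying (\ref{mom}) to the real and imaginary parts of $e^{ik\cdot}$, we obtain the recursion
\begin{equation}\label{rec}
c_{n+1}(k)\leq\cos^2\theta\;c_n(k)+\frac CNb_n,\qquad c_0(k)\leq C .
\end{equation}

\emph{First bound.} By Plancherel's theorem and the disjointness of the cells,
\[
\frac1{2\pi}\int_\R\cos^{2n}\theta\,\frac{\sin^2\theta}{\theta^2}dk=\|P_N^n\rho_N\|_2^2=\frac{\sqrt N}2\binom{2n}n4^{-n}\leq\sqrt{\frac N{n+1}} .
\]
Iterate (\ref{rec}), multiply by $\sin^2\theta/\theta^2$ and integrate in $k$. By (\ref{cell}) and $E[\XN_t(1)]=\XN_0(1)$, for $n\leq NT$,
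\[
b_n\leq C\sqrt{\frac N{n+1}}+\frac C{\sqrt N}\sum_{j<n}\frac{b_j}{\sqrt{n-j}} .
\]
Substitute this inequality into itself once, using $\sum_{0<j<l}(j(l-j))^{-1/2}\leq\pi$. The result is
\[
b_n\leq C\sqrt{\frac N{n+1}}+\frac CN\sum_{j<n}b_j .
\]
The discrete Gronwall lemma gives $b_n\leq C\sqrt{N/(n+1)}$. For $n=\lfloor Nt\rfloor$ this is at most $C/\sqrt t$.

\emph{Second bound.} Sum (\ref{rec}) over $0\leq n\leq NT$. The sum telescopes, and
\[
\sin^2\theta\sum_{n\leq NT}c_n(k)\leq c_0(k)+\frac CN\sum_{n\leq NT}b_n\leq C .
\]
The factor $\sin^2\theta$ is exactly the one that appears in (\ref{cell}). Since $N\theta^2=k^2$,
\[
\int_0^TE\big[|\hat u^{(N)}_s(k)|^2\big]ds\leq\frac{\sin^2\theta}{N\theta^2}\sum_{n\leq NT}c_n(k)\leq\frac C{k^2}.\qedhere
\]
\end{proof}

\end{document}
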